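\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{q}[thr]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}

\newcommand{\fl}{\chi_{\ell}^{\bullet}}
\newcommand{\fc}{\chi_{c}^{\bullet}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\let\le\leqslant
\let\ge\geqslant

\title{Asymptotically optimal fractional list packing\\ for degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{fractional list packing number} $\fl(G)$ is the least $k$ such that any lists of size $k$ admit a random proper colouring of $G$ in which the colour of each vertex is uniform on its list. Cambie and Cames van Batenburg bounded it by the pathwidth plus one. For treewidth and for degeneracy, the known upper and lower bounds were asymptotically a factor two apart. We close both gaps: $\fl(G)\le t+O(t^{2/3}\log^{1/3}t)$ for graphs of treewidth $t$, and $\fl(G)\le d+O(d^{3/4}\log^{1/4}d)$ for $d$-degenerate graphs. For the correspondence analogue we lower the bound $2d$ to $(2-1/e)d+O(1)$, and to the optimal $(1+o(1))d$ for triangle-free graphs.
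\end{abstract}

\section{Introduction}

In list colouring~\cite{ERT80,Viz76}, every vertex $v$ of a graph $G$ comes with a set $L(v)$ of colours, and one looks for an \emph{$L$-colouring}: a proper colouring $c$ with $c(v)\in L(v)$ for all $v$. The list-assignment $L$ is \emph{$k$-fold} if all lists have size $k$. The least $k$ for which every $k$-fold $L$ admits an $L$-colouring is denoted by $\chi_\ell(G)$.

The existence of one colouring says little about which colours can be used where. Dvo\v{r}\'ak, Norin and Postle~\cite{DNP19} introduced flexibility to measure this. We call $G$ \emph{weighted $\epsilon$-flexibly $k$-choosable} if every $k$-fold $L$ admits a random $L$-colouring $c$ with $\PP(c(v)=x)\ge\epsilon$ for all $v$ and all $x\in L(v)$. The largest conceivable value is $\epsilon=1/k$, and the least $k$ for which it is attained is the \emph{fractional list packing number} $\fl(G)$ of Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK23}. Its analogue for correspondence colouring~\cite{DP18} is denoted by $\fc(G)$. Both are relaxations of the \emph{correspondence packing number} $\chi_c^{\star}(G)$, which asks for $k$ disjoint colourings, and
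\[
\chi_\ell(G)\le\fl(G)\le\fc(G)\le\chi_c^{\star}(G).
\]

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. The least such $d$ is at most the treewidth $\tw(G)$, which in turn is at most the pathwidth $\pw(G)$. Colouring greedily gives $\chi_\ell(G)\le d+1$. How much longer must the lists be if every colour is to be equally likely? The following was known.
\begin{enumerate}[(i)]
\item For $d\ge1$, every $d$-degenerate graph has $\chi_c^{\star}\le 2d$, with equality for suitable complete bipartite graphs~\cite{CCDK21}.
\item For every $d\ge2$, some $d$-degenerate graph has $\fl\ge d+2$~\cite{CCDK23}.
\item Graphs of treewidth two have $\fl\le3$~\cite{BMS22}.
\end{enumerate}
Cambie and Cames van Batenburg~\cite{CC} singled out the gap between $d+2$ and $2d$ as a major problem, and they determined the optimal bound in terms of pathwidth. To our knowledge, no upper bound on $\fl$ with leading constant below $2$ was available in terms of treewidth or degeneracy. We show that the correct constant is $1$ in both cases.

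\section{Main results}

Cambie and Cames van Batenburg proved:

\begin{thr}[\cite{CC}]\label{thm:pw}
Every graph $G$ satisfies $\fl(G)\le\fc(G)\le\pw(G)+1$.
\end{thr}

They asked whether $\fl(G)\le\tw(G)+1$ always holds. We confirm this up to a lower-order term.

\begin{thr}\label{thm:tw}
Let $G$ be a graph of treewidth $t\ge2$. Then $\fl(G)\le t+O(t^{2/3}\log^{1/3}t)$.
\end{thr}

With a larger error term, no tree-like structure is needed at all.

\begin{thr}\label{thm:deg}
Let $G$ be a $d$-degenerate graph, $d\ge2$. Then $\fl(G)\le d+O(d^{3/4}\log^{1/4}d)$.
\end{thr}

Complete graphs show that both theorems are asymptotically sharp. By (ii) above, the bound in Theorem~\ref{thm:deg} cannot be replaced with $d+1$. Theorem~\ref{thm:pw} remains the better bound for those graphs whose pathwidth is within the error term of their treewidth or degeneracy.

The closest recent result concerns unweighted flexibility, where each vertex requests at most one colour and the colouring may depend on the requests. Adak et al.\ proved:

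\begin{thr}[\cite{Adak}]\label{thm:adak}
If a $d$-degenerate graph, $d\ge1$, has lists of size $\lfloor(2-1/e)(d+2)\rfloor$, then for any collection of requests some list-colouring grants at least a fraction $1/(d+1)$ of them.
\end{thr}

They asked whether shorter lists suffice. By Theorem~\ref{thm:deg}, lists of size $(1+o(1))d$ suffice for the slightly smaller fraction $(1-o(1))/(d+1)$, with one distribution serving all requests.

Our proof of Theorems~\ref{thm:tw} and~\ref{thm:deg} treats one colour at a time, which has no meaning in correspondence colouring. In that setting we improve the bound $2d$ by other methods. The first uses a flow network from the proof of Theorem~\ref{thm:adak}, and arrives at the same constant.

\begin{thr}\label{thm:corr}
Let $G$ be a $d$-degenerate graph, $d\ge1$. Then $\fc(G)\le\lceil(2-1/e)d\rceil+4$.
\end{thr}

\begin{thr}\label{thm:trianglefree}
Let $G$ be a triangle-free $d$-degenerate graph, $d\ge2$. Then $\fc(G)\le d+O(d/\sqrt{\log d})$.
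\end{thr}

The last bound is asymptotically sharp because $\chi_\ell(K_{d,n})=d+1$ for large $n$. By (i), neither of these two theorems extends to $\chi_c^{\star}$.

\medskip
\noindent\textbf{Outline}\\
Section~\ref{sec:def} reduces exact uniformity to approximate uniformity. Theorems~\ref{thm:tw} and~\ref{thm:deg} are proved together in Section~\ref{sec:list}, and Theorems~\ref{thm:corr} and~\ref{thm:trianglefree} in Section~\ref{sec:corr}.

\section{Definitions, notation and technical tools}\label{sec:def}

Graphs are finite and simple, logarithms are natural, and implied constants are absolute. A $d$-degenerate graph always comes with a vertex ordering in which the set $N^-(v)$ of earlier neighbours of each vertex $v$ has size at most $d$. A graph of treewidth $t$ is a subgraph of a $t$-tree, and a $t$-tree has an ordering in which every $N^-(v)$ is a clique of size at most $t$.

\begin{defi}
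A \emph{$k$-fold correspondence-cover} of $G$ consists of pairwise disjoint lists $L(v)$ of size $k$, together with a matching between $L(u)$ and $L(v)$ for every edge $uv$. A \emph{colouring} of the cover selects $c(v)\in L(v)$ for each $v$, so that no two selected colours are matched. A \emph{fractional packing} is a random colouring in which each $c(v)$ is uniform on $L(v)$. The least $k$ such that every $k$-fold cover has a fractional packing is $\fc(G)$.
\end{defi}

Besides Azuma's inequality and the max-flow min-cut theorem, we use Chernoff's bound: if $X$ is binomial with mean $\mu>0$ and $0\le\delta\le\mu$, then $\PP(|X-\mu|>\delta)\le2e^{-\delta^2/(3\mu)}$.

The next lemma makes a nearly uniform distribution exactly uniform, at the price of slightly longer lists.

\begin{lem}\label{lem:exact}
Let $K\ge q$ be positive integers. If $G$ is weighted $\frac1K$-flexibly $q$-choosable, then $\fl(G)\le K$. The same holds for correspondence-covers and $\fc$.
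\end{lem}

\begin{proof}
Suppose that some $K$-fold $L$ has no fractional packing. Then the constant vector $1/K$, indexed by the pairs $(v,x)$ with $x\in L(v)$, lies outside the convex hull of the indicator vectors of the colourings. By separation there are reals $w_v(x)$ such that every colouring $c$ satisfies
\begin{equation}\label{eq:sep}
\sum_v w_v(c(v))<\frac1K\sum_v\sum_{x\in L(v)}w_v(x).
\end{equation}
Adding a constant to $w_v$ changes both sides equally, so we may assume that the $q$th largest entry of each $w_v$ is $0$. Let $L'(v)$ consist of $q$ colours of largest weight. Then $w_v\ge0$ on $L'(v)$ and $w_v\le0$ elsewhere. The random $L'$-colouring $c$ given by the hypothesis satisfies
\[
\EE\,w_v(c(v))\ge\frac1K\sum_{x\in L'(v)}w_v(x)\ge\frac1K\sum_{x\in L(v)}w_v(x)
\]
for every $v$, contradicting~\eqref{eq:sep}. The proof for covers is identical.
\end{proof}

\section{Upper bounds in terms of treewidth and degeneracy}\label{sec:list}

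In this section we prove Theorems~\ref{thm:tw} and~\ref{thm:deg}. Both follow from one statement.

\begin{prop}\label{prop:main}
Let $d\ge2$, $R\ge10$ and $h$ be integers with $d\le hR^2$, and let $q=hR(R+32)$. Let $G$ be a $d$-degenerate graph. Put $\kappa=2$ if every $N^-(v)$ is a clique, and $\kappa=R$ otherwise. Then every $q$-fold list-assignment $L$ admits a random $L$-colouring $c$ such that, for all $v$ and all $x\in L(v)$,
\[
\PP(c(v)=x)\ge\frac1q\Bigl(1-\frac{369}{R^2}\Bigr)-3Rd^{2R}e^{-h/(40\kappa)}.
\]
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:tw} and~\ref{thm:deg}]
In view of the bound $2d$, we may assume that $d$ and $t$ are large. For Theorem~\ref{thm:deg}, take $R=\lfloor(d/(200\log d))^{1/4}\rfloor$. For Theorem~\ref{thm:tw}, we may assume that $G$ is a $t$-tree, and we take $d=t$ and $R=\lfloor(d/(400\log d))^{1/3}\rfloor$. In both cases $h:=\lceil d/R^2\rceil\ge200\kappa R\log d$, and
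\[
q\le(d+R^2)(1+32/R)=d+O(d/R).
\]
The last term in Proposition~\ref{prop:main} is at most $3Rd^{-3R}\le1/(qR^2)$. Lemma~\ref{lem:exact} now gives $\fl(G)\le\lceil q/(1-370/R^2)\rceil=d+O(d/R)$.
\end{proof}

We first describe the idea behind Proposition~\ref{prop:main}. The colours are offered one by one in a random order, divided into $R$ rounds. Normally a vertex accepts each offer with a prescribed probability. A vertex that risks running out of colours instead accepts whatever it can get, which guarantees that all vertices are coloured. Such a vertex disturbs its later neighbours, and in a large graph this may well happen somewhere. The point is that a disturbance travels only two steps per round. So a union bound over $d^{2R}$ vertices suffices, however large $G$ is.

Offering colours one at a time is the viewpoint of online list colouring~\cite{Sch09,Zhu09}, and a random order of all colours is used for flexibility in~\cite[Thm.~1]{Adak}. Dividing a target probability by the probability of being available, as we do below, is a standard device in online rounding.

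\subsection*{The schedule}

For integers $j\ge0$ let $a_j=hj(j+32)$, so that $a_R=q$. Let $g$ be the function with $g(a_j)=hj^2$ that is linear on each interval $[a_{j-1},a_j]$. Its slope there is $\frac{2j-1}{2j+31}$, which increases with $j$ and is less than $1$. For integers $r\ge1$ put
\[
p(r)=1-\frac{g(r-1)}{g(r)}.
\]
This will be the acceptance probability of a vertex with $r$ colours left. For $j\ge10$ put
\[
D_j=h(j+2)^2\qquad\text{and}\qquad\pi_j=\frac{2j+1}{2j+33}\cdot\frac1{h(j-2)^2}.
\]
Then
\begin{equation}\label{eq:sched}
p(r)\le\pi_j\ \text{ for }a_{j-2}\le r\le a_{j+1},\qquad D_j\pi_j\le1-\frac1j,\qquad D_j<a_{j-2}.
\end{equation}
The first inequality follows from the slopes of $g$. The second is equivalent to $14j^3-161j^2+252j-132\ge0$, and this polynomial is positive at $j=10$ and increasing from there. The third is equivalent to $24j>64$.

\subsection*{The colouring procedure}

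Give each colour $x\in\bigcup_vL(v)$ an independent uniform \emph{label} $\tau(x)\in(0,q]$. The labels are almost surely distinct, and we process the colours in order of decreasing label. \emph{Round $j$} consists of the colours with label in $(a_{j-1},a_j]$, so the rounds take place in the order $R,R-1,\ldots,1$. At any moment, $r(v)$ denotes the number of colours of $L(v)$ whose processing has not been completed.

A vertex $v$ is \emph{regular} if $a_{j-1}\le r(v)\le a_{j+1}$ at the start of round $j$, for each $9\le j\le R$. This depends only on the labels. For regular $v$ and $j\ge10$,
\begin{equation}\label{eq:range}
a_{j-2}\le r(v)\le a_{j+1}\quad\text{from the start to the end of round }j.
\end{equation}
The next two notions apply to coloured and uncoloured vertices alike.
\begin{itemize}
\item A vertex $v$ is \emph{calm in round $j$} if $j\ge10$, $v$ is regular, and at most $D_j$ vertices of $N^-(v)$ are uncoloured at the start of round $j$.
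\item A vertex $v$ is \emph{sheltered in round $j$} if all vertices of $\{v\}\cup N^-(v)$ are calm in each of the rounds $R,R-1,\ldots,j$.
\end{itemize}

Let $x$ be a colour of round $j$. We write $\PP_x$ and $\EE_x$ for probability and expectation conditional on the labels and on everything that happened before $x$ is processed. To process $x$, we visit the uncoloured vertices $v$ with $x\in L(v)$, following the vertex ordering. We call $v$ \emph{free} if no vertex of $N^-(v)$ has taken $x$. Let $f_v=\PP_x(v\text{ is free})$, a number determined by the rules for the vertices before $v$. A vertex that is not free does not take $x$. A free vertex takes $x$, meaning that we set $c(v)=x$, according to a fresh coin with success probability
\[
\begin{cases}
1&\text{if $v$ is not calm in round $j$,}\\
0&\text{if $v$ is calm but not sheltered in round $j$,}\\
p(r(v))/f_v&\text{if $v$ is sheltered in round $j$.}
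\end{cases}
\]

\begin{lem}\label{lem:rate}
If a visited vertex $v$ is sheltered in round $j$, then $f_v\ge1/j$. Consequently its coin has success probability at most $j\pi_j<1$, and $\PP_x(v\text{ takes }x)=p(r(v))$.
\end{lem}

\begin{proof}
We use induction along the vertex ordering. As $v$ is calm, at most $D_j$ vertices $u\in N^-(v)$ are visited. Each of them is calm, so it takes $x$ with $\PP_x$-probability either $0$ or $p(r(u))$. By~\eqref{eq:sched} and~\eqref{eq:range}, $p(r(u))\le\pi_j$, and hence $f_v\ge1-D_j\pi_j\ge1/j$. Likewise $p(r(v))\le\pi_j$, and $j\pi_j\le j/D_j<1$.
\end{proof}

\begin{lem}\label{lem:complete}
The procedure always produces an $L$-colouring of all of $G$.
\end{lem}

\begin{proof}
Each colour is processed once and only free vertices take it, so the colouring is proper. We claim that between any two colours, each uncoloured vertex $v$ has fewer than $r(v)$ uncoloured earlier neighbours. This holds initially because $d<q$. In a round $j$ in which $v$ is calm, it holds because $D_j<a_{j-2}\le r(v)$. In any other round, if $v$ stays uncoloured while $x\in L(v)$ is processed, then a vertex of $N^-(v)$ has just taken $x$. So when $r(v)$ drops by one, the number of uncoloured earlier neighbours drops by at least one. This proves the claim. At the end $r(v)=0$, so no vertex is uncoloured.
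\end{proof}

\subsection*{Ideal colours}

For the analysis we give each vertex an \emph{ideal colour} $c^*(v)$, which follows the schedule regardless of disturbances. Ideal colours have no effect on $c$ and need not form a proper colouring. A vertex is \emph{waiting} as long as its ideal colour is undefined. When $x$ is processed, we treat each waiting vertex $v$ with $x\in L(v)$ as follows. If $v$ is sheltered in the current round, we set $c^*(v)=x$ exactly when $v$ takes $x$. Otherwise we set $c^*(v)=x$ with probability $p(r(v))$, using a separate fresh coin.

A sheltered vertex was also sheltered in all previous rounds. Therefore:
\begin{equation}\label{eq:agree}
\parbox{0.82\linewidth}{if $v$ is sheltered in round $j$, then up to the end of that round $c(v)$ and $c^*(v)$ are either both undefined or equal.}
\end{equation}
By~\eqref{eq:agree} and Lemma~\ref{lem:rate}, every waiting vertex $v$ with $x\in L(v)$, sheltered or not, has $\PP_x(c^*(v)=x)=p(r(v))$. So if $x$ has the $r$th smallest label in $L(v)$, then
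\[
\PP(c^*(v)=x\mid\tau)=p(r)\prod_{i=r+1}^{q}(1-p(i))=\frac{g(r)-g(r-1)}{g(q)}\le\frac1{hR^2}.
\]
The rank $r$ is uniform on $\{1,\ldots,q\}$, so $\PP(c^*(v)=x)=1/q$. Since $\PP(\tau(x)\le a_9)=369h/q$, we obtain
\begin{equation}\label{eq:ideal}
\PP\bigl(c^*(v)=x\text{ and }\tau(x)>a_9\bigr)\ge\frac1q\Bigl(1-\frac{369}{R^2}\Bigr).
\end{equation}

Call $v$ \emph{bad} if it is not regular, or if for some $10\le j\le R$ more than $D_j$ regular vertices of $N^-(v)$ are waiting at the start of round $j$.

\begin{lem}\label{lem:bad}
Each vertex $v$ is bad with probability at most $3Re^{-h/(40\kappa)}$.
\end{lem}

\begin{proof}
At the start of round $j$, the number $r(v)$ is binomial with mean $a_j$. Both $a_{j-1}$ and $a_{j+1}$ differ from $a_j$ by at least $h(2j+31)$, and $(2j+31)^2\ge3j(j+32)$. By Chernoff's bound, $v$ fails to be regular with probability at most $2Re^{-h}$.

From now on we fix the labels. Let $N$ be the set of regular vertices in $N^-(v)$, and let $X_j$ be the number of them that are waiting at the start of round $j$. Note that $X_R\le d<D_R$. For $10\le j<R$, let $E_j$ be the event that $X_j>D_j$ while $X_i\le D_i$ for all $i>j$. It suffices to show that $\PP(E_j)\le e^{-h/(40\kappa)}$.

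During the rounds $R,\ldots,j+1$ we follow the quantity
\[
W=\sum_{u\in N\text{ waiting}}\frac1{g(r(u))}.
\]
Its initial value is $W_0\le d/(hR^2)\le1$. On $E_j$, its value at the start of round $j$ satisfies
\begin{equation}\label{eq:large}
W>\frac{D_j}{g(a_{j+1})}=\frac{(j+2)^2}{(j+1)^2}\ge W_0+\frac1j.
\end{equation}

Consider a colour $x$ in a round $i>j$. Let $A_x$ be the set of vertices of $N$ that have $x$ in their list and are waiting just before $x$ is processed. For $u\in A_x$ let $\xi_u$ be the indicator of $c^*(u)=x$, and put
\[
Z_x=\sum_{u\in A_x}\frac{\xi_u}{g(r(u)-1)}.
\]
We have $\EE_x\xi_u=p(r(u))\le\pi_i$ and $1/g(r)=(1-p(r))/g(r-1)$. Hence processing $x$ changes $W$ by exactly $\EE_xZ_x-Z_x$.

Next we bound $\EE_xZ_x^2$. Let $u,u'\in A_x$, with $u$ before $u'$. If one of them is not sheltered, then $\xi_u$ and $\xi_{u'}$ are independent under $\PP_x$, so $\EE_x\xi_u\xi_{u'}\le\pi_i^2$. If both are sheltered, then $\xi_{u'}=1$ requires the coin of $u'$ to succeed, so $\EE_x\xi_u\xi_{u'}\le i\pi_i^2$ by Lemma~\ref{lem:rate}. If both are sheltered and they are adjacent, then $\xi_u\xi_{u'}=0$.

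Suppose that $X_i\le D_i$. Then $|A_x|\pi_i\le1-1/i$ by~\eqref{eq:sched}. So $\EE_x(\sum_u\xi_u)^2$ is at most $|A_x|\pi_i(1+i|A_x|\pi_i)\le i|A_x|\pi_i$ in general, and at most $2|A_x|\pi_i$ if $N^-(v)$ is a clique. In either case~\eqref{eq:range} gives
\[
\EE_xZ_x^2\le\frac{\kappa|A_x|\pi_i}{h^2(i-2)^4}.
\]
A regular vertex has at most $a_{i+1}-a_{i-2}=h(6i+93)\le16hi$ colours in round $i$. Thus the sum of $|A_x|$ over that round is at most $16hiD_i$. Using $D_i\pi_i\le1$ and $i-2\ge4i/5$, we find that on $E_j$,
\begin{equation}\label{eq:var}
\sum_{x:\,\tau(x)>a_j}\EE_xZ_x^2\le\sum_{i>j}\frac{16\kappa i}{h(i-2)^4}\le\sum_{i>j}\frac{40\kappa}{hi^3}\le\frac{20\kappa}{hj^2}=:V.
\end{equation}

Let $\lambda=1/(jV)$. Since $Z_x\ge0$ and $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we always have
\[
\EE_x\exp\bigl(\lambda(\EE_xZ_x-Z_x)\bigr)\le\exp\bigl(\tfrac12\lambda^2\EE_xZ_x^2\bigr).
\]
So $\exp\bigl(\lambda(W-W_0)-\frac12\lambda^2\sum_x\EE_xZ_x^2\bigr)$, where the sum runs over the colours processed so far, is a supermartingale with initial value $1$. By~\eqref{eq:large}, \eqref{eq:var} and Markov's inequality,
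\[
\PP(E_j)\le\exp\Bigl(-\frac\lambda j+\frac{\lambda^2V}2\Bigr)=\exp\Bigl(-\frac1{2j^2V}\Bigr)=e^{-h/(40\kappa)}.\qedhere
\]
\end{proof}

It remains to show that distant bad vertices do no harm.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:complete}, $c$ is an $L$-colouring. Fix $v$ and $x\in L(v)$. Let $B_k$ be the set of vertices that can be reached from $v$ in at most $k$ steps, each going to an earlier neighbour. Then $|B_{2R-1}|\le d^{2R}$.

Suppose that no vertex of $B_{2R-1}$ is bad. We show for $j=R,R-1,\ldots,10$ that all vertices of $B_{2j-2}$ are sheltered in round $j$. For $j=R$ this holds because every regular vertex is calm in round $R$.

Now let $10\le j<R$, and assume that all vertices of $B_{2j}$ are sheltered in round $j+1$. Take $w\in B_{2j-1}$. Its earlier neighbours lie in $B_{2j}$. So they are regular, and by~\eqref{eq:agree} they are uncoloured at the start of round $j$ exactly when they are waiting. As $w$ is not bad, it is calm in round $j$. It is also calm in all previous rounds, being sheltered in round $j+1$. This holds for every $w\in B_{2j-1}$, so all vertices of $B_{2j-2}$ are sheltered in round $j$.

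In particular $v$ is sheltered in round $10$. By~\eqref{eq:agree}, the event in~\eqref{eq:ideal} then implies $c(v)=x$. By Lemma~\ref{lem:bad}, the probability that $B_{2R-1}$ contains a bad vertex is at most $3Rd^{2R}e^{-h/(40\kappa)}$. Subtracting this from~\eqref{eq:ideal} completes the proof.
\end{proof}

\section{Bounds for correspondence-covers}\label{sec:corr}

In this section we colour the vertices one by one along the ordering. A colour is \emph{available} if it is not matched to a colour selected so far.

For Theorem~\ref{thm:corr} we keep every choice somewhat unpredictable, so that the earlier neighbours of a vertex are unlikely to block all of a given set of colours. This invariant and the network that maintains it appear in~\cite{Adak}. There a colour may have any probability up to $1/(d+1)$. Here every colour must have probability exactly $1/q$, so all arcs into the sink have to be saturated.

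\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $q=\lceil(2-1/e)d\rceil+4$, $\mu=\lceil(d+1)/(2e-1)\rceil$, $m=\mu+1$ and $\gamma=1-1/m\ge e^{-1/\mu}$. For integers $0\le\ell\le d$ put $s_\ell=d+m-\ell$. We first check that
\begin{equation}\label{eq:q}
s_\ell(2-\gamma^\ell)\le q-1.
\end{equation}
Write $\ell=\mu(1+y)$. Then $s_\ell=d+1-\mu y$ and $\gamma^\ell\ge e^{-1-y}\ge(1-y)/e$. By the AM--GM inequality,
\[
s_\ell(2-\gamma^\ell)\le\frac{(d+1+(2e-1)\mu)^2}{4e\mu}=\Bigl(2-\frac1e\Bigr)(d+1)+\frac{((2e-1)\mu-d-1)^2}{4e\mu}.
\]
The last term is at most $(2e-1)^2/(8e)<1$ if $\mu\ge2$, and at most $(2e-3)^2/(4e)<1$ if $\mu=1$. This gives~\eqref{eq:q}.

Given a $q$-fold cover, we construct a random colouring such that for each vertex $v$:
\begin{enumerate}[(a)]
\item $c(v)$ is uniform on $L(v)$;
\item conditional on the colours of all vertices before $v$, each value of $c(v)$ has probability at most $1/m$.
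\end{enumerate}
Suppose this has been done for the vertices before $v$, and let $A\subseteq L(v)$ be the random set of available colours. Form a network with a source, a sink, a node for each possible value $B$ of $A$, and a node for each $x\in L(v)$. The source is joined to $B$ with capacity $\PP(A=B)$, the node $B$ to each $x\in B$ with capacity $\PP(A=B)/m$, and each $x$ to the sink with capacity $1/q$. Given a flow $F$ of value $1$, we choose $c(v)=x$ with probability $F(B,x)/\PP(A=B)$ when $A=B$. This satisfies (a) and (b).

A cut whose sink side meets $L(v)$ in $S$ has capacity at least $1-|S|/q+\EE\min(1,|A\cap S|/m)$. So it suffices to prove, for every $S\subseteq L(v)$ of size $s$, that
\begin{equation}\label{eq:hall}
\EE\min(1,|A\cap S|/m)\ge s/q.
\end{equation}

For $0\le i\le d$, let $r_i$ be the number of colours of $S$ that are available once the first $i$ vertices of $N^-(v)$ are coloured (all of them, if there are fewer than $i$). Each step lowers this number by at most one. By (a), $\EE(s-r_i)\le is/q$. By (b), step $i$ lowers it with conditional probability at most $r_{i-1}/m$.

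Put $\psi_\ell(r)=\min(1,\gamma^\ell r/m)$. If $r_{i-1}\ge m$, then $r_i\ge\gamma r_{i-1}$. If $r_{i-1}<m$, then the same holds in conditional expectation, and $\psi_\ell$ is linear on $[0,m]$. Hence $\EE\psi_\ell(r_i)\ge\EE\psi_{\ell+1}(r_{i-1})$. The left side of~\eqref{eq:hall} is $\EE\psi_0(r_d)$, so it is at least $\EE\psi_\ell(r_{d-\ell})$ for every $0\le\ell\le d$.

The sequence $\gamma^\ell s_\ell$ is decreasing, exceeds $m$ at $\ell=0$, and is below $m$ at $\ell=d$. Let $k<d$ be the largest index with $\gamma^ks_k\ge m$. We distinguish three cases.
\begin{enumerate}[(i)]
\item If $s>s_0$, then $r_d\ge m$ and~\eqref{eq:hall} is immediate.
\item Suppose $s=s_\ell$ with $\ell\le k$. Then $d-\ell=s-m$, so $r_{d-\ell}\in[m,s]$. The function $\psi_\ell$ is concave, with $\psi_\ell(m)=\gamma^\ell$ and $\psi_\ell(s)=1$. Using~\eqref{eq:q},
\[
\EE\psi_\ell(r_{d-\ell})\ge1-(1-\gamma^\ell)\frac{\EE(s-r_{d-\ell})}{s-m}\ge1-(1-\gamma^\ell)\frac sq\ge\frac sq.
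\]
\item Suppose $s<s_k$. Applying~\eqref{eq:q} with $\ell=k+1$ gives $q-1>2(s_k-1)-m$. By integrality, $q\ge2s_k-m=s_k+d-k$. Since $\psi_k(r)\ge r/s_k$ on $[0,s_k]$,
\[
\EE\psi_k(r_{d-k})\ge\frac s{s_k}\Bigl(1-\frac{d-k}q\Bigr)\ge\frac sq.
\]
\end{enumerate}
This proves~\eqref{eq:hall}, and with it the theorem.
\end{proof}

For triangle-free graphs we use colour weights that are updated as in Johansson's method~\cite{Joh96}. The change of measure used to analyse them is the idea behind Martinsson's bound~\cite{Mar25} on the fractional chromatic number of triangle-free degenerate graphs.

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
We may assume that $d$ is large. Put $\epsilon=(\log d)^{-1/2}$, $k=\lceil\epsilon d\rceil$, $q=d+k$ and $\theta=q^{-2/3}$. Consider a $q$-fold cover, whose matchings we may assume to be perfect. Every colour $x$ has a weight $w(x)$, initially $w_0=(1-\epsilon)/q$. Weights will stay at most $\theta$, and unavailable colours of uncoloured vertices will have weight $0$.

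When we reach a vertex $u$, it has a set $A_u$ of at least $k$ available colours. Let $Z_u$ be the total weight of $L(u)$ at that moment. We select $c(u)=y\in A_u$ with probability
\[
p_u(y)=\begin{cases}w(y)+(1-Z_u)/|A_u|&\text{if }Z_u\le1,\\ 1/|A_u|&\text{otherwise,}\end{cases}
\]
and we put $p_u(y)=0$ for $y\notin A_u$. Note that $p_u(y)\le w(y)+1/k\le1/2$. Next we update each colour $x$ of each later neighbour of $u$. If $x$ is matched to $y\in L(u)$, we multiply $w(x)$ by $\mathbf 1[c(u)\ne y]/(1-p_u(y))$, a factor with conditional mean $1$. If the result exceeds $\theta$, we \emph{discard} $x$ by setting its weight to $0$.

This always yields a colouring of the cover. Fix $v$ and $x\in L(v)$. With $w(x)$ evaluated when $v$ is reached,
\begin{equation}\label{eq:tf}
\PP(c(v)=x)\ge\EE\,w(x)-\PP(Z_v>1).
\end{equation}

The total weight of $L(v)$ starts at $1-\epsilon$ and is updated at most $d$ times. Before discarding, an update has conditional mean zero. The choice of $c(u)$ only determines which single term, of size at most $2\theta$, is missing from the new total, so the update is at most $2\theta$ in absolute value. Discarding only lowers the total. By Azuma's inequality,
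\[
\PP(Z_v>1)\le\exp\bigl(-\epsilon^2/(8d\theta^2)\bigr)\le\exp(-\epsilon^2d^{1/3}/8)\le\epsilon/q.
\]

For $u\in N^-(v)$, let $y_u\in L(u)$ be the colour matched to $x$. Let $\QQ$ be the law of the modified procedure in which each $u\in N^-(v)$ selects its colour from $p_u$ conditioned on $c(u)\ne y_u$, all other rules being unchanged. The density of $\QQ$ with respect to $\PP$ is $\prod_{u\in N^-(v)}\mathbf 1[c(u)\ne y_u]/(1-p_u(y_u))$. Hence
\[
\EE\,w(x)=w_0\,\QQ(x\text{ is never discarded}).
\]
The weight $w(y_u)$ changes only when a vertex of $N^-(u)$ is coloured. As $G$ is triangle-free, no such vertex lies in $N^-(v)$. So $w(y_u)$ is a supermartingale under $\QQ$ as well, and $\Lambda:=\sum_{u\in N^-(v)}p_u(y_u)$ has $\QQ$-expectation at most $d(w_0+1/k)\le2/\epsilon$.

Since $(1-p)^{-1}\le e^{2p}$ for $0\le p\le1/2$, the colour $x$ can only be discarded if $w_0e^{2\Lambda}>\theta$, which forces $\Lambda>\frac16\log q$. By Markov's inequality this has $\QQ$-probability at most $12/(\epsilon\log q)\le12\epsilon$. Now~\eqref{eq:tf} gives $\PP(c(v)=x)\ge(1-14\epsilon)/q$. By Lemma~\ref{lem:exact}, $\fc(G)\le\lceil q/(1-14\epsilon)\rceil=d+O(\epsilon d)$.
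\end{proof}

\section{Concluding questions}

Theorems~\ref{thm:tw} and~\ref{thm:deg} determine the leading term for lists, but the exact question from~\cite{CC}, whether $\fl(G)\le\tw(G)+1$, remains open. Our error terms come from balancing the length of a round against the union bound over $d^{2R}$ vertices, and we have no reason to think that they are sharp.

\begin{q}
Is there a constant $C$ such that $\fl(G)\le d+C$ for every $d$-degenerate graph $G$?
\end{q}

For correspondence-covers, the leading constant now lies between $1$ and $2-1/e$. It equals $1$ for covers arising from lists and for covers of triangle-free graphs, but the two proofs have little in common.

\begin{q}
Is $\fc(G)\le(1+o(1))d$ for every $d$-degenerate graph $G$? Does this at least hold for graphs of treewidth $d$?
\end{q}

\end{document}
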